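\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cons}{\operatorname{cons}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of Pareto-Optimality for\\ Online Bidding with Distributional Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online bidding is a basic model of sequential guessing under uncertainty. Angelopoulos and Simon showed that, given a robustness requirement $r$ and a finitely supported prediction of the target, a family of linear programs yields an $r$-robust strategy of optimal consistency. We give a short, self-contained proof of this theorem. It rests on one inequality between a bid and the total paid so far. A supremum argument shows that robust strategies obey this inequality, and a one-step induction shows that it suffices for continuing robustly forever. The proof solves no recurrence, constructs no limiting strategy, and treats all $r\geq4$ alike.
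\end{abstract}

\section{Introduction}
\label{sec:intro}

A learning-augmented algorithm receives a prediction that it cannot fully trust~\cite{LV,PSK}. It is judged by its \emph{consistency}, which measures its performance when the prediction is right, and by its \emph{robustness}, which measures its performance in the worst case. One would like to know the best consistency compatible with each level of robustness.

We consider this question for \emph{online bidding}, the problem that underlies many doubling arguments~\cite{CK}. A player places bids $X=(x_i)_{i\geq0}$ until one of them reaches a hidden target $u\geq1$, and pays for all bids placed. Thus
\begin{equation}
\cost(X,u)=S_i:=x_0+\dots+x_i,\quad\text{where $i$ is the first index with } x_i\geq u.
\end{equation}
The strategy $X$ is \emph{$r$-robust} if $\cost(X,u)\leq ru$ for all $u\geq1$. If the prediction is a distribution $\mu$ over targets, the consistency of $X$ is
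\begin{equation}
\cons(X,\mu)=\frac{\E_{z\sim\mu}[\cost(X,z)]}{\E_{z\sim\mu}[z]}.
\end{equation}
Following~\cite{AS}, an $r$-robust strategy is \emph{Pareto-optimal} if no $r$-robust strategy has smaller consistency.

When $\mu$ has finite support, the consistency depends on finitely many bids, whereas robustness constrains all of them. The central question is therefore: \emph{which finite sequences of bids can be continued robustly forever?} Angelopoulos and Simon~\cite{AS} answered it, and deduced that a Pareto-optimal strategy can be found by linear programming.

\subsection{Contribution}

In Section~\ref{sec:pareto} we reprove the main theorem of~\cite{AS} (Theorem~7 there), for every real $r\geq4$ and with the same bound on the number of linear programs (LPs). The algorithm and the extendability criterion are due to~\cite{AS}; our contribution is the proof.

The original proof has three technical steps. The first imports a growth estimate from~\cite{AAK} in order to count the LPs. The second transforms an arbitrary robust continuation into a tight one, as the limit of infinitely many rescalings. The third solves the recurrence of the tight continuation in closed form, and examines the signs of its terms. This last step assumes $r>4$, and refers to~\cite{ABDS} for $r=4$.

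We replace all three steps by two lemmas, each proved by one displayed line. Let $\zeta_2$ be the larger root of $t^2-rt+r$. Robustness forces the number $c=\sup_i S_i/x_i$ to satisfy $c\leq r(1-1/c)$, and so $S_i\leq\zeta_2x_i$ for all $i$. Conversely, bidding as much as robustness allows preserves this inequality. The growth estimate is a by-product. There is no need to compare one continuation with another, or to know the bids explicitly. The argument uses no outside result.

In Section~\ref{sec:further} we also derive the approximation guarantee of~\cite{AS} for general distributions of bounded support. The main theorem does not depend on that section.

\subsection{Related work}

\paragraph{Distributional predictions.}
This prediction model goes back to~\cite{DKTVZ}; recent work on ski rental includes~\cite{CD,KF}. For contract scheduling, a close relative of bidding, the case $r=4$ was studied in~\cite{ABDS}. For bidding with general $r$, the only earlier proof we know is that of~\cite{AS}.

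\paragraph{Pareto-optimal bidding.}
For a single predicted value, the deterministic tradeoff was determined in~\cite{ADJKR}, where the roots of $t^2-rt+r$ already appear. The randomized tradeoff, bounded in the second part of~\cite{AS}, has since been settled in~\cite{LLLSY} and, for $r\geq2/\ln2$, independently in~\cite{DSDA}. We do not treat randomized strategies.

\paragraph{The structure of robust sequences.}
The optimal deterministic ratio without predictions is $4$, a fact that originates in linear search~\cite{BN}. Its folklore proof, recorded in~\cite{CKNY}, follows the ratios of consecutive partial sums. Our supremum argument is a variant of that idea, applied to $r\geq4$. Sequences that make every robustness constraint tight, and their extremal role, were studied for linear search in~\cite{ADJ} and for bidding in~\cite{KKLL}, using closed forms. The same constraints arise for tail-constrained bidding in~\cite{BBST}. That paper also uses a related fixed-point argument for TCP acknowledgment.

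\section{Pareto-optimal bidding with distributional predictions}
\label{sec:pareto}

Fix $r\geq4$, and let $\mu$ give probability $p_i>0$ to the point $\mu_i$, where $1\leq\mu_1\leq\dots\leq\mu_k$. Let $\zeta_1\leq\zeta_2$ be the roots $\frac12\bigl(r\pm\sqrt{r(r-4)}\bigr)$ of $t^2-rt+r$. They satisfy
\begin{equation}
\zeta_1+\zeta_2=\zeta_1\zeta_2=r,\qquad\text{hence}\qquad 1-\frac1{\zeta_2}=\frac1{\zeta_1}\quad\text{and}\quad\zeta_1>1.
\label{eq:roots}
\end{equation}

We allow any unbounded sequence of positive numbers as a strategy, and call it \emph{reduced} if $1\leq x_0<x_1<\cdots$. To reduce a strategy, delete every bid that is smaller than $1$ or does not exceed all earlier bids. This increases the cost of no target, so it does not matter whether strategies are required to be increasing.

Robustness is expressed by the standard inequalities
\begin{equation}
x_0\leq r\qquad\text{and}\qquad S_{i+1}\leq rx_i\quad\text{for all } i\geq0.
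\label{eq:robust}
\end{equation}
Any strategy that satisfies them is $r$-robust. Indeed, a target $u$ reached by $x_0$ costs at most $r\leq ru$, and one first reached by $x_{i+1}$ costs at most $rx_i<ru$. Conversely, a reduced $r$-robust strategy satisfies~\eqref{eq:robust}: take $u=1$, and let $u$ decrease to $x_i$.

The first lemma gives the invariant on which the proof rests. All proofs for this section are in Appendix~\ref{app:pareto}.

\begin{lemma}
\label{lem:invariant}
Every reduced $r$-robust strategy satisfies $S_i\leq\zeta_2x_i$ and $S_{i+1}\geq\zeta_1S_i$, for all $i\geq0$.
\end{lemma}

The second lemma shows that the invariant is all that one needs in order to continue.

\begin{definition}
The \emph{tight extension} of $(x_0,\dots,x_n)$ is the infinite sequence obtained by setting $x_{i+1}=rx_i-S_i$ for all $i\geq n$.
\end{definition}

\begin{lemma}
\label{lem:extend}
Let $x_0,\dots,x_n$ be positive numbers that satisfy~\eqref{eq:robust} for $i<n$, and suppose that $S_n\leq\zeta_2x_n$. Then their tight extension is an $r$-robust strategy, and $x_{i+1}\geq\zeta_1x_i$ for all $i\geq n$.
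\end{lemma}

The expected cost is linear in the bids once we know which bid reaches each $\mu_i$.

\begin{definition}
The \emph{configuration} of a strategy $X$ is the vector $\mathbf n=(n_1,\dots,n_k)$, where $n_i$ is the first index with $x_{n_i}\geq\mu_i$.
\end{definition}

For integers $0\leq n_1\leq\dots\leq n_k=n$, let $P_{\mathbf n}$ be the following LP of~\cite{AS}. Its variables are $x_0,\dots,x_n$, the symbol $S_j$ abbreviates $x_0+\dots+x_j$, and $x_{-1}=0$.
\begin{align}
P_{\mathbf n}:=\min\quad&\sum_{i=1}^k p_iS_{n_i}\notag\\
\text{subj. to}\quad&x_0\leq r,\quad S_{j+1}\leq rx_j\quad(0\leq j<n),\label{lp:robust}\\
&S_n\leq\zeta_2x_n,\label{lp:invariant}\\
&x_{n_i-1}\leq\mu_i\leq x_{n_i}\quad(1\leq i\leq k),\label{lp:config}\\
&0\leq x_0\leq\dots\leq x_n.\label{lp:monotone}
\end{align}

\begin{algorithm}[ht]
\caption{The algorithm of Angelopoulos and Simon.}
\label{algo}
\textbf{Input:} A robustness requirement $r\geq4$ and a prediction $\mu=\{(\mu_i,p_i)\}_{i=1}^k$.
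\begin{algorithmic}[1]
\State Solve $P_{\mathbf n}$ for all $0\leq n_1\leq\dots\leq n_k\leq N$, where $N=\lfloor\log_{\zeta_1}(r\mu_k)\rfloor$.
\State Among the solutions found, choose one, $x^*$, of least objective value $v^*$.
\State Return the tight extension $X^*$ of $x^*$.
\end{algorithmic}
\end{algorithm}

Our $n_i$ is $j_i+1$ in the notation of~\cite{AS}. We have made the range of Step~1 explicit, and adjusted two indices in the printed version. We allow $n_i=0$, since the opening bid may already reach $\mu_i$. We also keep the last bid of $x^*$ in Step~3, since it is part of the cost that the LP minimizes.

\begin{theorem}[Angelopoulos and Simon]
\label{thm:main}
For every $r\geq4$, Algorithm~\ref{algo} returns a Pareto-optimal $r$-robust strategy, and this strategy is reduced. The algorithm solves at most $(N+1)^k$ LPs, each with at most $N+1$ variables and $O(N+k)$ constraints.
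\end{theorem}

For constant $r$ and $k$, this is the bound of $O(\log^k\mu_k)$ LPs in~\cite{AS}. Lemmas~\ref{lem:invariant} and~\ref{lem:extend} also recover the two extension lemmas of that paper. A prefix of a reduced $r$-robust strategy satisfies~\eqref{lp:robust} and~\eqref{lp:invariant}, and these constraints make its tight extension $r$-robust.

\section{Further applications}
\label{sec:further}

A general prediction can be handled by rounding targets up to finitely many levels, as proposed in~\cite[Theorem~8]{AS}. The levels used there are geometric. Some further levels are needed, because the constraint $x_0\leq r$ is not invariant under scaling. For example, let $r=4$ and let the target be $4$ with certainty, so that the optimal cost is $4$. If this target is rounded to any $v\in(4,12)$, the algorithm bids $v/3$ and then $v$, and pays more than $16/3$. It suffices to add as levels the bids of the tight extension of the single bid $r$.

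\begin{theorem}
\label{thm:quant}
Fix $r\geq4$ and $c>0$, and let $\mu$ be supported in $[m,M]$, where $m\geq1$. There is an explicit quantization of $\mu$ on which Algorithm~\ref{algo} returns an $r$-robust strategy whose consistency with respect to $\mu$ is at most $e^{1/c}$ times the optimum. Step~1 can be restricted to $O(1+\log m)\cdot(M/m)^{O(1)}$ LPs, each with $O(1+\log M)$ variables and constraints.
\end{theorem}

The proof is in Appendix~\ref{app:further}.

\section{Conclusion}

The Pareto-optimality theorem of~\cite{AS} follows from two facts: the inequality $S_i\leq\zeta_2x_i$ is forced by robustness, and it is preserved by a tight bid. Neither fact involves the prediction, so both remain available under other measures of consistency. We have not addressed whether an exact optimum can be found in polynomial time when $k$ is part of the input.

\appendix
\noindent{\Large\bf Appendix}

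\section{Proofs from Section~\ref{sec:pareto}}
\label{app:pareto}

\begin{proof}[Proof of Lemma~\ref{lem:invariant}]
Let $c=\sup_iS_i/x_i$. By~\eqref{eq:robust} we have $x_i\leq S_i\leq S_{i+1}\leq rx_i$, so $1\leq c\leq r$. For every $i$,
\[
S_i=S_{i+1}-x_{i+1}\leq\Bigl(1-\frac1c\Bigr)S_{i+1}\leq\Bigl(1-\frac1c\Bigr)rx_i.
\]
Dividing by $x_i$ and taking the supremum gives $c\leq r(1-1/c)$. That is, $c^2-rc+r\leq0$, and so $c\leq\zeta_2$. By~\eqref{eq:roots}, the first inequality of the display now gives $S_i\leq S_{i+1}/\zeta_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
If $i\geq n$ and $S_i\leq\zeta_2x_i$, then by~\eqref{eq:roots},
\[
x_{i+1}=rx_i-S_i\geq\zeta_1x_i\qquad\text{and}\qquad S_{i+1}=rx_i=\zeta_2\zeta_1x_i\leq\zeta_2x_{i+1}.
\]
By induction, this holds for all $i\geq n$. Hence the bids are positive and unbounded, and they satisfy~\eqref{eq:robust}.
\end{proof}

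\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be any $r$-robust strategy, for instance $(2^i)_{i\geq0}$. Reduce it, and let $\mathbf n$ be its configuration, with $n=n_k$. By Lemma~\ref{lem:invariant},
\[
\zeta_1^{\,n}\leq S_n=\cost(X,\mu_k)\leq r\mu_k,
\]
so $n\leq N$ and Step~1 considers $P_{\mathbf n}$. The prefix $(x_0,\dots,x_n)$ is feasible for this LP: it satisfies~\eqref{lp:robust} by~\eqref{eq:robust}, it satisfies~\eqref{lp:invariant} by Lemma~\ref{lem:invariant}, and the other constraints hold by definition. Its objective value is the expected cost of $X$. All objectives are nonnegative, so $x^*$ exists, and
\begin{equation}
v^*\leq\E_{z\sim\mu}[\cost(X,z)]\quad\text{for every $r$-robust strategy } X.
\label{eq:lower}
\end{equation}

Now let $\mathbf n$ be the vector for which $x^*$ was found, and let $S^*_j$ be the partial sums of $x^*$. Its bids are positive, since $x^*_n\geq\mu_k$ and $rx^*_j\geq x^*_{j+1}$. By Lemma~\ref{lem:extend}, $X^*$ is $r$-robust. As $x^*_{n_i}\geq\mu_i$, we have $\cost(X^*,\mu_i)\leq S^*_{n_i}$, so the expected cost of $X^*$ is at most $v^*$. By~\eqref{eq:lower}, $X^*$ is Pareto-optimal.

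If reducing $X^*$ deleted one of $x^*_0,\dots,x^*_n$, then $\mu_k$ would cost less than $S^*_n$. The expected cost would be below $v^*$, contrary to~\eqref{eq:lower}. The later bids increase strictly by Lemma~\ref{lem:extend}, so $X^*$ is reduced. The number and size of the LPs can be read from Step~1.
\end{proof}

\section{Proofs from Section~\ref{sec:further}}
\label{app:further}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Let $\theta=e^{1/c}$. Let $(t_i)$ be the tight extension of the single bid $t_0=r$, and let $T_i$ be its partial sums. The levels are $M$ and all points of $[m,M]$ of the form $m\theta^j$ or $t_j$, with $j\geq0$ an integer. By Lemma~\ref{lem:extend}, there are $O(1+\log(M/m))$ of them. For $z\in[m,M]$, let $\bar z$ be the least level that is at least $z$. Then $\bar z\leq\theta z$, and $z\leq t_i$ implies $\bar z\leq t_i$. We run Algorithm~\ref{algo} on the distribution of $\bar z$, where $z\sim\mu$.

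Let $X$ be any reduced $r$-robust strategy. We first show by induction that $x_i\leq t_i$ and $S_i/x_i\geq T_i/t_i$. Both hold for $i=0$. If they hold for $i$, then
\[
\frac{x_{i+1}}{x_i}\leq r-\frac{S_i}{x_i}\leq r-\frac{T_i}{t_i}=\frac{t_{i+1}}{t_i}.
\]
This gives $x_{i+1}\leq t_{i+1}$ and $S_i/x_{i+1}\geq T_i/t_{i+1}$. Adding $1$ to both sides of the latter completes the induction.

Let $W=(w_i)$ be the sequence with partial sums $W_i=\min\{\theta S_i,T_i\}$. Whichever term attains this minimum, we have $w_i\geq\min\{\theta x_i,t_i\}\geq x_i$. Thus $W$ is a strategy, and it is $r$-robust because
\[
w_0\leq r\qquad\text{and}\qquad W_{i+1}\leq r\min\{\theta x_i,t_i\}\leq rw_i.
\]
If $x_i$ is the first bid to reach $z$, then $\bar z\leq\min\{\theta x_i,t_i\}\leq w_i$. Hence $\cost(W,\bar z)\leq W_i\leq\theta\cost(X,z)$. Since the cost is nondecreasing in the target, Theorem~\ref{thm:main} yields
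\[
\E[\cost(X^*,z)]\leq\E[\cost(X^*,\bar z)]\leq\E[\cost(W,\bar z)]\leq\theta\,\E[\cost(X,z)].
\]

It remains to count the LPs. The proof of Theorem~\ref{thm:main} only requires Step~1 to include the configurations of reduced $r$-robust strategies. By Lemma~\ref{lem:invariant}, these satisfy
\[
\zeta_1^{\,n_k-n_1}\leq S_{n_k}/S_{n_1}\leq rM/m,
\]
so $n_k-n_1\leq L:=\lfloor\log_{\zeta_1}(rM/m)\rfloor$. At most $(N+1)\binom{L+k-1}{k-1}\leq(N+1)2^{L+k}$ vectors have this property. Both $L$ and $k$ are $O(1+\log(M/m))$, and $N=O(1+\log M)$, which gives the stated bounds.
\end{proof}

\end{document}
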